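\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{charter,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\pos}{\mathtt{pos}}
\newcommand{\id}{\mathtt{id}}
\newcommand{\up}{\mathtt{up}}
\newcommand{\sig}{\mathtt{sig}}
\newcommand{\Report}{\mathtt{Report}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{Real-Time String Indexing in Compressed Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that a text can be indexed in real time while it is kept only in compressed form. Our index spends $O(1)$ worst-case time w.h.p.\ on each appended letter and reports all occurrences of a pattern $P$ in $O(|P|+\occ)$ worst-case time, over an arbitrary integer alphabet. It occupies $O(\delta\log n+n^{\varepsilon})$ words in expectation and never more than $O(n)$, where $\delta$ is the substring complexity of the text and $\varepsilon>0$ is any constant. For $n^{\varepsilon}\le\delta\le n^{1-\varepsilon}$, the update time, the query time and the space are all optimal.

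Earlier real-time indexes take linear space, and earlier online indexes for repetitive texts spend more than constant time per letter. Our solution maintains a locally consistent grammar and searches it with a separate structure for each range of pattern lengths.
\end{abstract}

\section{Introduction}
A text index stores a text $T$ so that the occurrences of a pattern can be found without scanning $T$. The index is \emph{real-time} if $T$ arrives letter by letter, each letter is absorbed in constant worst-case time, and a query may be asked between any two letters. It is \emph{compressed} if its size is governed by the compressibility of $T$ rather than by its length $n$. Both properties are needed for streams such as logs and version histories, which are long and highly repetitive. So far they have been achieved only separately. We achieve them together, with optimal query time.

We measure compressibility by the \emph{substring complexity} $\delta=\max_k d_k/k$, where $d_k$ is the number of distinct length-$k$ substrings of $T$~\cite{CEKNP,KNP}. Up to a constant factor, $\delta$ is at most the number of Lempel--Ziv phrases and at most the number $r$ of runs in the Burrows--Wheeler transform. It never decreases when a letter is appended. For all $n$ and $\delta\ge2$, some texts need $\Omega(\delta\log(n/\delta))$ words of $\Theta(\log n)$ bits in any representation~\cite{KNP}.

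\paragraph{Previous Work.}
Real-time indexing goes back to Slisenko~\cite{Sli}; see also~\cite{Kosaraju,AN}. Suffix trees can be maintained with doubly logarithmic delay, or slightly more for deterministic algorithms on large alphabets~\cite{BI,Kop,FG}. Kucherov and Nekrich obtained constant time per letter with $O(|P|+\occ)$ reporting, first for constant alphabets~\cite{KN17} and recently for integer alphabets~\cite{KN26}. These structures take linear space however repetitive the text is.

Compressed indexes have been studied mostly in the static setting. Building on~\cite{CEKNP,KNP}, Kociumaka, Navarro and Olivares~\cite{KNO} answer queries in $O(|P|+(\occ+1)\log^{\varepsilon}n)$ time with $O(\delta\log(n/\delta))$ words, and in $O(|P|+\occ)$ time with an additional $\log^{\varepsilon}n$ factor in space. Kosolobov~\cite{Kosolobov} achieves the first of these trade-offs in one pass and in compressed working space, in $O(n\log n)$ total time. Among indexes that can be queried while the text grows are the grammar index of Takabatake et al.~\cite{TTS} and the online $r$-index of Bannai et al.~\cite{BGI}, which takes $O(\log r)$ time per letter. The recent dynamic index of Nishimoto and Tabei~\cite{NT} supports edits in $\delta$-optimal space, with logarithmic cost per reported occurrence. Bonizzoni et al.~\cite{BGKK} maintain a compressed index for longest repeating suffixes in $O(\log^2n/\log\log n)$ worst-case time per letter. We know of no index for repetitive texts with constant time per letter, even amortized.

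\paragraph{Our Result.}
We keep the update and query times of~\cite{KN26} and reduce the space to the compressed size of the text.

\begin{theorem}\label{thm:main}
Fix constants $c>0$ and $0<\varepsilon<1$. Let $T$ be a text whose letters fit in a machine word and arrive one at a time. Let $n$ and $\delta$ be its current length and substring complexity. On the word RAM, there is a data structure that
\begin{enumerate}
\item[(i)] processes the $n$-th letter in $O(1)$ time with probability at least $1-n^{-c}$;
\item[(ii)] at any moment reports all $\occ$ occurrences of a pattern $P$ in $O(|P|+\occ)$ worst-case time, always correctly;
\item[(iii)] occupies $O(\delta\log n+n^{\varepsilon})$ words in expectation and $O(n)$ words in the worst case.
\end{enumerate}
\end{theorem}

As usual, the text is assumed independent of the random bits of the algorithm. An index determines its text, so the lower bound of~\cite{KNP} shows that the space is optimal for $n^{\varepsilon}\le\delta\le n^{1-\varepsilon}$. We do not claim optimal space outside this range. The term $n^{\varepsilon}$ is there to make the failure probability of the hash tables polynomially small in $n$; everything else takes $O(\delta\log n+\polylog n)$ words in expectation. The proof does not use the result of~\cite{KN26}. Section~\ref{sec:overview} outlines it, and Section~\ref{sec:aux} states the published data structures that we use.

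\section{Extended Overview}\label{sec:overview}
\paragraph{Preliminaries.}
A \emph{position} $x$ of a string $S$ is the gap after its first $x$ letters. The \emph{fragment} $S(u..v]=S[u+1]\cdots S[v]$ starts at position $u$. An \emph{$L$-gram} is a substring of length $L$. We write $m=|P|$. Until Section~\ref{sec:proof}, $n$ is an upper bound on the text length known in advance, $t$ is the current length, and a dictionary operation counts as one step.

\paragraph{Buffer Text and Main Text.}
As in~\cite{KN26}, recent letters are indexed separately from the rest. Let $\ell=\lceil\log n\rceil$ and $b=\ell^{C}$, where $C$ is a large integer constant. The \emph{main text} $T_M$ is a prefix of $T$ that grows in \emph{batches} of $b$ letters. The last $O(b)$ letters have an uncompressed index (Section~\ref{sec:buffer}). The powers hidden in $\polylog n$ in our time bounds do not depend on $C$, so these terms are $O(b)$.

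The following standard device lets us ignore queries that arrive during an update. Suppose that a structure absorbs each group of $L$ letters in $O(L)$ time. Keep two copies of it. While group $i+1$ arrives, one copy absorbs groups $i-1$ and $i$, and the other, which holds all groups up to $i-1$, answers queries. Then they swap roles. This costs $O(1)$ time per letter, and the answering copy lacks fewer than $2L$ letters. It therefore suffices to append a batch to $T_M$ in $O(b)$ worst-case time.

\paragraph{A Grammar with Short Blocks.}
We represent $T_M$ by a variant of the grammar of~\cite{KNO}, which cuts the text at local minima of a random order of the symbols. With non-negligible probability its blocks are too long for a real-time bound. We first reduce the symbols to $O(\log\log n)$ colors by two rounds of deterministic coin tossing~\cite{CV,MSU}, and then order the colors at random. Blocks are then always short and of constant expected length, and each cut depends on a constant number of neighbors (Section~\ref{sec:grammar}).

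\paragraph{Searching the Grammar.}
We follow the scheme of grammar indexes~\cite{CN,CEKNP}. Range queries find the rules in which $P$ crosses a boundary between children, and all copies of these rules are then enumerated. One range structure for all rules would be too large or too slow. We use one structure for each \emph{scale} $j$, serving patterns of length about $2^j$. It stores the rules truncated to length $2^j$, and only $O(\delta)$ of these are distinct in expectation. Longer patterns can pay for a slower search. This lets us use about $\sqrt{(\log n)/j}$ words per point at all but the lowest scales, which sums to $O(\log n)$.

\paragraph{Further Components.}
To enumerate copies in constant time each, we need shortcuts in the grammar, and one new rule can invalidate many of them. We repair them in the background and show that only $\polylog n$ repairs are ever outstanding; a fusion tree accounts for these. The right end of the parse changes with every batch. We complete it after each batch, log the memory writes, and undo them before the next one. Hence the search structures never need deletions.

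\section{Data Structure for Main Text}\label{sec:grammar}
\paragraph{The Parse.}
From a string $S$ of length at most $n$ we build strings of symbols $S_0=S,S_1,S_2,\ldots$, each of which expands to $S$. Let $|A|$ be the length of the expansion of a symbol $A$, and let $\theta_k=(3/2)^{\lceil k/2\rceil}$. A symbol of $S_{k-1}=A_1A_2\cdots$ is \emph{active} at level $k$ if its length is at most $\theta_k$. To obtain $S_k$, we keep some of the boundaries between consecutive symbols. Each resulting group of two or more symbols is replaced by a nonterminal of \emph{level} $k$, determined by $k$ and the group. Letters have level $0$.

These replacements define the parse tree. Each node is labeled with a symbol and spans a fragment. Every internal node has at least two children, so a node is determined by its fragment. The leftmost node labeled $A$ is the \emph{home} of $A$, and $\pos(A)$ is its starting position. The identifier $\id(A)$ encodes the level of $A$ and $\pos(A)$ in $O(\log n)$ bits.

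For odd $k$, the boundary after $A_i$ is kept unless $A_i=A_{i+1}$ and this symbol is active. The new symbols are \emph{runs} $A\to B^s$.

For even $k$ we have $\theta_k=\theta_{k-1}$, so adjacent active symbols are distinct. For integers $x\ne y$, let $p$ be the lowest bit in which they differ, and let $f(x,y)=2p+(\text{bit $p$ of $x$})$. Then $f(x,y)\ne f(y,z)$ whenever both are defined. If $A_i,A_{i+1},A_{i+2}$ exist and are active, define the \emph{color}
\[
 c_i=f\bigl(f(\id(A_i),\id(A_{i+1})),\,f(\id(A_{i+1}),\id(A_{i+2}))\bigr).
\]
Adjacent colors differ, and all lie in a set of size $K=O(\log\log n)$. Let $\pi_k$ be an independent uniformly random permutation of this set. The boundary after $A_i$ is kept in two cases: if $A_i$ or $A_{i+1}$ is inactive; or if $c_{i-1},c_i,c_{i+1}$ are defined and $\pi_k(c_i)$ is smaller than both $\pi_k(c_{i-1})$ and $\pi_k(c_{i+1})$. The new symbols are \emph{blocks}. Note that $S_{k-1}$ and its identifiers are independent of $\pi_k$.

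Let $B_k$ be the set of positions of $S$ at which symbols of $S_k$ start or end. Then $B_0\supseteq B_1\supseteq\cdots$.

\begin{lemma}\label{lem:sparse}
(a) An interval of length $X$ contains $O(1+X/\theta_k)$ positions of $B_k$. The string $S_k$ is a single symbol for some $k=O(1+\log|S|)$.

(b) A block has at most $\beta=2K+1$ children. Given $S_{k-1}$, any $s$ consecutive symbols form a block with probability at most $p_s=2/\lfloor s/2\rfloor!$.
\end{lemma}
\begin{proof}
(a) Let $N_k$ be the number of positions of $B_k$ in the interval, and let $k$ be even. At most $X/\theta_k+2$ inactive symbols meet the interval, and no two local minima are adjacent. Hence $N_k\le N_{k-2}/2+2X/\theta_k+O(1)$. Since $\theta_k=\frac32\theta_{k-2}$, the bound follows by induction. Once $\theta_k\ge|S|$, there are $O(1)$ symbols and all are active. Each further even level merges the first two.

(b) In a block with $s\ge3$ children, the first $s-2$ colors are defined and have no interior local minimum. So under $\pi_k$ either the first $\lfloor s/2\rfloor$ of them increase or the last $\lfloor s/2\rfloor$ decrease. Each event requires distinct colors and has probability at most $1/\lfloor s/2\rfloor!$.
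\end{proof}

We store the rules in a trie over their right-hand sides, with children in a dictionary. A pattern is parsed by the same procedure, with the same permutations. Each of its letters and groups is looked up among the symbols of the text, and one that is not found receives a fresh identifier. The deterministic bounds of Lemma~\ref{lem:sparse} hold for this parse too, so it takes $O(m)$ time.

\paragraph{Local Consistency.}
Let $\alpha_k=4(\theta_1+\cdots+\theta_k)=O(\theta_k)$, with $\alpha_0=0$. A position $x$ is \emph{$k$-safe} in a fragment $S(u..v]$ if $u+\alpha_k\le x\le v-\alpha_k$. A node of level $k$ is \emph{safe} if both its ends are $k$-safe.

\begin{lemma}\label{lem:local}
Consider a fragment of the text and an equal fragment of the text or of the pattern. Relative to their starts, they have the same $k$-safe positions of $B_k$ for every $k$, and the same safe nodes with the same labels.
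\end{lemma}
\begin{proof}
We use induction on the level; level $0$ is immediate. Let $x$ be $k$-safe. The two fragments agree on whether $x\in B_{k-1}$. If it is, the decision at $x$ is made by scanning at most two symbols of $S_{k-1}$ to the left and three to the right, stopping at an inactive one. The active symbols scanned lie within distance $3\theta_k$ of $x$, so they are safe nodes of lower level and agree. An inactive symbol is recognized by the absence of a position of $B_{k-1}$ within distance $\theta_k$ of its near end, and all positions involved are $(k-1)$-safe. So the decisions agree. A safe node of level $k$ is delimited by consecutive $k$-safe positions of $B_k$, and its children are safe. Hence it is formed in both fragments from the same group. That group occurs in the text, so it receives the same label in both.
\end{proof}

\paragraph{Signatures.}
We compare strings exactly through their parses, as in~\cite{MSU,ABR,GKKLS}. The maximal safe nodes of a fragment $Z$ tile it. Let $\sig(Z)$ be the run-length encoding of their sequence of labels. By Lemma~\ref{lem:local}, a fragment of the text equals a fragment of the text or pattern if and only if their signatures are equal.

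A \emph{cover} of $Z$ of level $k$ is either one node of level at most $k$ that contains $Z$, or the $O(1)$ symbols of $S_k$ that meet $Z$, where $\theta_k\ge|Z|$. It is stored as $O(1)$ labels and an offset.

\begin{lemma}\label{lem:sig}
Given a cover of $Z$ of level $k\ge1$, we can compute any letter of $Z$, and the signature of any subfragment of $Z$, in $O(\beta k)$ time.
\end{lemma}
\begin{proof}
No proper ancestor of a node of the cover is safe in the subfragment. Starting from the cover, we discard nodes disjoint from the subfragment, output safe nodes, and expand the others. An expanded node of level $i$ comes within distance $\alpha_i$ of an end of the subfragment, so there are $O(1)$ of them per level. Expanding a block costs $O(\beta)$. In a run, the safe children are consecutive and are handled together by arithmetic. A letter is a subfragment of length one.
\end{proof}

\paragraph{Size of the Grammar.}
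We parse two strings. One is $T_M$. The other is the string $G$ that lists, for each position $x<|T_M|-\ell$, the \emph{name} of the $\ell$-gram starting at $x$. The name of a gram is the position of its leftmost occurrence. Put $g=0$ if $S=T_M$ and $g=\ell$ if $S=G$.

For an integer $X\ge1$, call a position $x$ \emph{$X$-new} if $S(x-X..x+X]$ either does not fit in $S$ or is the leftmost occurrence of that string. The next two lemmas follow the analysis in~\cite{KNP,KNO}.

\begin{lemma}\label{lem:new}
The $X$-new positions are covered by $O(\delta)$ intervals of length $O(X+g)$. Thus $O(\delta(1+(X+g)/\theta_k))$ of them belong to $B_k$.
\end{lemma}
\begin{proof}
Let $S=T_M$. Among the $X$-new positions at distance at least $3X$ from both ends, choose a maximal set with pairwise distances greater than $2X$. For a chosen $x$, the $2X+1$ fragments of length $4X$ that contain $S(x-X..x+X]$ are leftmost occurrences. Different choices of $x$ give different fragments. So at most $d_{4X}/(2X)\le2\delta$ positions are chosen, which proves the first claim for $T_M$. An $X$-new position of $G$ is $(X+\ell)$-new in $T_M$. The second claim follows from Lemma~\ref{lem:sparse}.
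\end{proof}

\begin{lemma}\label{lem:size}
The expected number of distinct blocks of level $k$ with $s$ children is $O(\delta(s+g/\theta_k)p_s)$. Counting a run as $O(1)$, both grammars have size $O(\delta\log n)$ in expectation and $O(n)$ always.
\end{lemma}
\begin{proof}
A home of level at most $k$ and length at most $Y$ starts at a $\lceil Y+\alpha_k\rceil$-new position. Otherwise Lemma~\ref{lem:local} would give an earlier node with the same label.

For a block of level $k$ with $s$ children, take $Y=s\theta_k$. Given $S_{k-1}$, its home starts at one of $O(\delta(s+g/\theta_k))$ fixed positions of $B_{k-1}$. Each starts such a block with probability at most $p_s$. This proves the first claim. Multiplying by $s$ and summing over $s$ and $k$ gives $O(\delta(\log n+g))$.

It remains to count letters and runs. A home whose parent has level $k$ is a symbol of $S_{k-1}$ of length at most $\theta_k$. So there are $O(\delta(1+g/\theta_k))$ such homes, and again the sum is $O(\delta(\log n+g))$. Finally, the parse tree has fewer than $2n$ nodes.
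\end{proof}

\section{Main Text: Pattern Matching Queries}\label{sec:queries}
\paragraph{Copies of a Symbol.}
The parent of a home is a home, so the homes form the top part of the parse tree. We say that $E$ is \emph{above} $A$ if the home of $E$ is an ancestor of the home of $A$, possibly with $E=A$.

A \emph{reference} to $A$ is a child, labeled $A$, of the home of some symbol $D$. It is described by $D$ and by its offset in $D$. The reference is \emph{extra} if it is not the home of $A$. Each symbol stores its extra references; those within one run form a single record. A symbol is \emph{marked} if it has an extra reference.

When $E$ becomes marked, we issue a \emph{job}. It visits every symbol $A$ strictly below $E$ and sets $\up(A)=E$, unless $\up(A)$ already points to a shorter symbol. Initially $\up(A)$ is null. Jobs run in the background, and we call $E$ \emph{unfinished} until its job is complete. Section~\ref{sec:append} shows that only $\polylog n$ marked symbols are unfinished at query time.

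We keep the endpoints of the homes of the unfinished symbols in a fusion tree. For each interval between consecutive endpoints, we list the unfinished symbols whose homes contain it, longest first. This structure is built in $\polylog n$ time.

\begin{lemma}\label{lem:copies}
Given $A$ and an integer $o$, we can list the values $x+o$, where $x$ ranges over the starts of all nodes labeled $A$, in $O(1)$ time per node.
\end{lemma}
\begin{proof}
The procedure $\Report(A,o)$ outputs $\pos(A)+o$. Then, for each marked $E$ above $A$ and each extra reference $(D,o')$ to $E$, it calls
\[
\Report\bigl(D,\;o'+\pos(A)-\pos(E)+o\bigr).
\]
Nodes labeled $A$ correspond bijectively to chains of references from $A$ to the root symbol. The chain without extra references gives the home of $A$. Every other chain follows homes up to some $E$ and then uses its first extra reference. So each node is output once.

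Every call produces an output, and every marked $E$ produces a call. It suffices to list the marked symbols above $A$ in $O(1)$ time each, plus $O(1)$. For the unfinished ones, we locate the first letter of the home of $A$ in the fusion tree and read the list while the lengths are at least $|A|$. For the finished ones, we follow $A,\up(A),\up(\up(A)),\ldots$ and skip unfinished symbols. All symbols after $A$ in this sequence are marked and above $A$. No finished $E$ is missed, because every symbol strictly below $E$ points to $E$ or to a symbol below $E$.
\end{proof}

\paragraph{Short Patterns.}
Patterns with $m\le\ell$ are handled by a suffix tree of the parts of the text that contain new grams. We state the lemma for general $L$, since the buffer uses it too.

\begin{lemma}[gram tree]\label{lem:gram}
There is a structure that absorbs each group of $L$ letters of a stream in $O(L)$ time. After $t$ letters, where $L$ divides $t$, it has emitted the names of the $L$-grams at all positions $x<t-L$, and it occupies $O(\min\{\delta L,t\})$ words. For $m\le L$, it lists the emitted names whose grams start with $P$ in $O(m+\occ)$ time. For $m\ge L$, it finds the names of all $L$-grams of $P$, or detects that one has no name, in $O(m)$ time.
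\end{lemma}
\begin{proof}
Let $W_q$ be the window of $2L-1$ letters starting at $qL$. Its $L$-grams start at $qL,\ldots,qL+L-1$. We keep a generalized suffix tree of some windows, each with its own terminator. When $W_q$ is complete, we compute its matching statistics~\cite{CL} against the tree. If one of its $L$-grams is absent, we store $W_q$ and insert its suffixes from left to right~\cite{McC}. Both steps take $O(L)$ time. A window is thus stored exactly when it contains the leftmost occurrence of an $L$-gram. Such an occurrence starts at an $L$-new position, so $O(\delta)$ windows are stored by the argument of Lemma~\ref{lem:new}.

Every node keeps the text position of the oldest leaf below it. A node that splits an edge copies this value from its child. At the locus of an $L$-gram, this value is the name of the gram. Matching statistics therefore give the names for $W_q$ and for a pattern with $m\ge L$. We flag each leaf whose position is the name of the gram starting there.

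For $m\le L$, we traverse the subtree at the locus of $P$ and output the flagged leaves. Every leaf of this subtree is an occurrence of $P$, and an occurrence lies in at most two windows.
\end{proof}

We use the lemma with $L=\ell$ to produce $G$. For $m\le\ell$, we list the names of the grams that start with $P$ and apply Lemma~\ref{lem:copies} to each, as a letter of $G$. This reports all occurrences starting before $|T_M|-\ell$ in $O(m+\occ)$ time.

\paragraph{Cuts.}
Now let $m>\ell$, and consider the grammar of $T_M$. A block $A\to A_1\cdots A_s$ has a \emph{cut} for each $i<s$. Its \emph{left string} is the expansion of $A_i$, and its \emph{right string} is the expansion of $A_{i+1}\cdots A_s$. A run $A\to B^s$ has one cut, whose strings are the expansions of $B$ and $B^{s-1}$. A cut \emph{matches} at $q$, where $0<q<m$, if $P(0..q]$ is a suffix of its left string and $P(q..m]$ is a prefix of its right string.

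Take an occurrence of $P$ and the lowest node that contains it, labeled $A$. The \emph{split} of the occurrence is the offset $q$ in $P$ of the first boundary between children of this node strictly inside the occurrence. The corresponding cut of $A$ matches at $q$.

Conversely, a cut of a block that matches at $q$ gives one occurrence with split $q$ in every node labeled $A$. A matching cut of a run gives one at each offset $i|B|-q$ with $i\ge1$ and $i|B|-q+m\le|A|$, and $i=1$ always qualifies. Each occurrence arises exactly once in this way. By Lemma~\ref{lem:copies}, it remains to find the matching cuts. As in~\cite{CEKNP}, few splits are possible.

\begin{lemma}\label{lem:splits}
In $O(m)$ time we can compute a set $M(P)$ of $O(\log m)$ integers that contains the split of every occurrence.
\end{lemma}
\begin{proof}
Parse $P$. For each level $i$, consider the positions of $B_i$ strictly inside $P$ that are $i$-safe in $P$. Put into $M(P)$ the first of them, and all those that are not $(i+1)$-safe. By Lemma~\ref{lem:sparse}, this adds $O(1)$ positions for each of $O(\log m)$ levels.

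Suppose that the lowest node containing an occurrence has level $h+1$. The split $q$ is then the first position of the text's $B_h$ strictly inside the occurrence. If $q$ is $h$-safe, Lemma~\ref{lem:local} shows that it is the first position considered at level $h$. Otherwise let $i<h$ be the largest level for which $q$ is $i$-safe. Since $B_h\subseteq B_i$, the same lemma shows that $q$ is added at level $i$.
\end{proof}

\paragraph{Scales and Views.}
The \emph{scales} are the integers $j$ with $\lceil\log\ell\rceil\le j\le\ell$. A cut is \emph{present} at scale $j$ if its two strings have total length greater than $2^{j-1}$. Its \emph{view} at scale $j$ is the pair formed by the last $2^j$ letters of its left string and the first $2^j$ letters of its right string; shorter strings are taken whole. For $j=\lceil\log m\rceil$, every matching cut is present at scale $j$, and its view decides whether it matches.

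Let $\kappa=\kappa(j)=O(j)$ be the least level with $\theta_\kappa\ge2^j$, and let $N_j$ be the number of distinct views at scale $j$.

\begin{lemma}\label{lem:views}
We have $\mathbb E[N_j]=O(\delta)$, and always $N_j=O(j\beta n/2^j)$.
\end{lemma}
\begin{proof}
Cuts of levels above $\kappa$, placed in their homes, lie at distinct positions of $B_\kappa$. Each level up to $\kappa$ has at most $n/2^{j-1}$ nodes longer than $2^{j-1}$. This gives the second bound.

For the first, let $Y=\lceil4\theta_\kappa+\alpha_\kappa\rceil=O(2^j)$. For a position $x$, let $x'$ be the center of the leftmost occurrence of $T_M(x-Y..x+Y]$, or $x'=x$ if this fragment does not fit. Then $x'$ is $Y$-new. By Lemma~\ref{lem:local}, the letters, and the parses up to level $\kappa$, agree within distance $4\theta_\kappa$ of $x$ and $x'$. There are three kinds of cuts.

\emph{Cuts of level above $\kappa$.} Such a cut lies at some $x\in B_\kappa$. Each string of its view extends from $x$ either for $2^j$ letters or to a position of $B_\kappa$ within that distance. The same description applies at $x'$. There are $O(\delta)$ choices of $x'$ by Lemma~\ref{lem:new}, and $O(1)$ choices of the two ends.

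\emph{Blocks of level $k\le\kappa$.} If such a block has $s$ children and a present cut, then $\theta_k>2^{j-1}/s$. For fixed $s$ this allows $O(\log s)$ values of $k$. By Lemma~\ref{lem:size}, the expected number of these cuts is $O(\sum_s\delta s^2p_s\log s)=O(\delta)$.

\emph{Runs of level $k\le\kappa$.} Suppose that a run of copies of $B$, longer than $2^{j-1}$, starts at $x$. Then a run of level $k$ of copies of $B$ starts at $x'$. The two runs have equal lengths or are both longer than $4\theta_\kappa\ge|B|+2^j$, so their views are equal. By Lemma~\ref{lem:new}, it suffices to show that $O(1)$ such run nodes start in an interval of length $O(2^j)$. Only $O(1)$ of them can be pairwise disjoint. In a chain of nested ones, the length at least doubles at each step, and all but the outermost have length at most $\theta_\kappa$. So chains have length $O(1)$, and the claim follows.
\end{proof}

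Call the set of cuts with a given view at a given scale a \emph{class}. Each class of scale $j+1$ lies within one class of scale $j$. We keep all cuts in one linked list in which every class is contiguous, and each view points to the first and last cut of its class. A new cut is placed after the last cut of the existing class of highest scale that it joins, or at the end of the list if there is none. This preserves contiguity and changes $O(1)$ pointers per scale at which the cut is present.

\paragraph{Tries.}
At scale $j$ we keep two compacted tries, one of the right strings of the views and one of their reversed left strings. Each of these strings ends at a node. Every node holds a cover of level $\kappa$ of one stored string that passes through it. A dictionary maps pairs of trie nodes to views. We search the tries as z-fast tries~\cite{BBV}, with signatures in place of fingerprints. For the reversed trie, all signatures are those of the unreversed fragments.

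\begin{lemma}\label{lem:trie}
Given a cover of level $O(j)$ of a string $Z$ with $|Z|\le2^j$, we can find its longest prefix that occurs in a trie of scale $j$ in $O(\beta j^2)$ worst-case time. A string of a view can be inserted within the same time w.h.p.
\end{lemma}
\begin{proof}
Suppose that the edge into a node $u$ spans the string depths $(p,q]$. The \emph{handle} of $u$ is the prefix of its label whose length is the integer in $(p,q]$ divisible by the highest power of two. A dictionary maps a hash value of the signature of each handle to its node. We use a universal hash function with a sufficiently large range $n^{O(1)}$, so w.h.p.\ two stored handles never collide. If they do, we rehash with a new function during the update. Thus stored handles always have distinct hash values at query time.

Let $D$ be the depth of the deepest node whose label is a prefix of $Z$. We start at the root, with depth $d=0$. For $i=j,j-1,\ldots,0$, let $e$ be the least multiple of $2^i$ greater than $d$. If $e\le|Z|$, we look up $Z(0..e]$. We move to the node found if it is deeper than $d$ and a comparison of signatures shows that its label is a prefix of $Z$.

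Before step $i$, the interval $(d,D]$ contains no multiple of $2^{i+1}$, and hence at most one multiple of $2^i$. If it contains one, this is $e$. The edge on the path of $Z$ that spans depth $e$ then lies within $(d,D]$, so $Z(0..e]$ is its handle and the move succeeds. This maintains the invariant, and at the end $d=D$.

We then select the child by the next letter of $Z$ and find the mismatch on that edge by binary search. In total we compute $O(j)$ signatures, each by Lemma~\ref{lem:sig}. An insertion adds at most two nodes and changes $O(1)$ dictionary entries.
\end{proof}

\paragraph{Range Queries.}
Each trie has a list with an opening and a closing token for every node, in depth-first order. A view is a point. Its two coordinates are list elements placed directly after the opening tokens of its two nodes. The views that match at $q$ are exactly the points in the rectangle bounded by the tokens of the nodes at or directly below the loci of $P(q..m]$ and of the reverse of $P(0..q]$.

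Call a scale \emph{low} if $2^j<\ell^{10}$, and \emph{high} otherwise. Section~\ref{sec:aux} gives structures with the following worst-case bounds, where $\frac12\le\omega<1$ is a constant. Each reported point costs $O(1)$ additional time.
\[
\begin{array}{l|c|c|c}
 &\text{words per point}&\text{insertion time }U_j&\text{query time}\\\hline
\text{low}&O(\log^{\omega}n)&O(\log^{\omega}n)&O(\log n/\log\log n)\\
\text{high}&O(\sqrt{(\log n)/j})&O(\log^3n)&O(2^{j/2}\log^3n)
\end{array}
\]

\paragraph{Query Time.}
For $m>\ell$, let $j=\lceil\log m\rceil$. For each $q\in M(P)$, we search both tries, using the root of the parse of $P$ as a cover, and ask one range query. We then list the cuts of each reported view and call $\Report$ for their offsets.

The trie searches cost $O(\beta\log^3m)=O(m)$ in total, since $\beta=O(\log m)$. At a low scale, the range queries cost $O(\log m\cdot\log n/\log\log n)$, which is $O(m)$ because $m>\log n$. At a high scale they cost $O(\sqrt m\log^4n)=O(m)$. Every reported view and every listed cut yields an occurrence. So all occurrences in $T_M$ are found in $O(m+\occ)$ time.

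\paragraph{Space.}
The gram tree, the two grammars, the references and the list of cuts take $O(\delta\log n)$ words in expectation. There are $O(\log\log n)$ low scales. By Lemma~\ref{lem:views}, the tries and range structures have expected size
\[
 O\Bigl(\delta\log^{\omega}n\log\log n+\delta\sum_{j\le\ell}\sqrt{(\log n)/j}\Bigr)=O(\delta\log n).
\]
In the worst case they take $O(\sum_{j\ge\log\ell}j\beta n2^{-j}\log^{\omega}n)=O(n)$ words, and so do the other parts.

\section{Main Text: Appending a Batch}\label{sec:append}
\paragraph{Parsing a Stream.}
Each of the $O(\log n)$ levels receives the symbols of $S_{k-1}$ from left to right and emits a symbol of $S_k$ when it is determined. An odd level holds back one open run, stored as a symbol and a count. An even level holds back its current group and at most three further symbols. We call these $O(\beta\log n)$ symbols and open runs the \emph{pieces}. They tile the input read so far.

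A node created in this way is \emph{final}: it belongs to the parse of every extension of the input. The first node created with a given label is its home, so final symbols keep their identifiers. If we signal the end of the input, the levels empty themselves in order and create \emph{temporary} nodes. Together with the final nodes, these form the parse of the current string.

All nodes inside a piece already exist, and all copies in an open run will have the same parent. Hence:
\begin{quote}
$(*)$ A symbol of $S_k$ that is emitted later, but starts within the input read so far, starts at the left end of a current piece.
\end{quote}

\paragraph{Overall Method.}
A \emph{round} appends one batch in four steps.
\begin{enumerate}
\item Undo all memory writes of Step 4 of the previous round.
\item Feed the batch to the gram tree and to the parser of $T_M$, and feed the new names to the parser of $G$. For every new home, record its references and issue a job for each symbol that becomes marked. In the grammar of $T_M$, insert each cut of the new symbol at all scales at which it is present.
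\item In each grammar, work on jobs for $c_0b$ steps, or until none is left.
\item Start logging memory writes. Signal the end of the input to both parsers, and process the temporary homes as in Step 2, without running their jobs. Build the fusion trees of unfinished symbols.
\end{enumerate}
A job for $E$ visits fewer than $2|E|$ nodes. We choose the constant $c_0$ so that it takes at most $c_0|E|$ steps, and pad it to exactly this length. Its \emph{rank} is $\lfloor\log|E|\rfloor$. Step 3 always works on the oldest job of smallest rank. A job only replaces a pointer by one to a shorter symbol, so jobs may be interleaved in any way.

\begin{lemma}\label{lem:jobs}
After each round, $O(\beta^2\log^2n)$ marked symbols are unfinished.
\end{lemma}
\begin{proof}
By $(*)$, Step 4 creates $O(\beta\log n)$ nodes per level, and each marks at most $\beta$ symbols. Now consider the jobs issued in Step 2. Charge the job for $E$ to the extra reference that marked $E$, which is a node of length $|E|$. These nodes are disjoint, because their parents are homes and no home lies below a node that is not a home.

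Fix a rank $i$ and a round $s'$. Let $s\le s'$ be the last round whose Step 3 left no job of rank at most $i$, or $s=0$ if there is none. In rounds $s+1,\ldots,s'$ we spent $c_0b(s'-s)$ steps on such jobs. This is at least the total cost of the jobs issued in these rounds whose charged nodes lie within the corresponding batches.

Any other job issued in these rounds is charged to a node that starts before the end of batch $s$. By $(*)$, this node starts at a piece left by round $s$, or is a copy in an open run. Disjointness, and the fact that a symbol is marked only once, leave $O(1)$ such jobs per piece.

So the remaining work of rank at most $i$ is $O(\beta\log n)\cdot c_02^{i+1}$. At most one job of rank $i$ is partly done, and each of the others needs at least $c_02^i$ steps. Hence $O(\beta\log n)$ jobs of each rank remain.
\end{proof}

\paragraph{Running Time.}
By $(*)$, only $\polylog n$ symbols emitted in a round start before the batch. Processing them, with all their cuts at all scales, takes $\polylog n$ time. The other symbols lie inside the batch, and level $k$ emits $O(1+b/\theta_k)$ of them. So parsing takes $O(b)$ time. The same bound holds for the gram tree, the references and the jobs.

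It remains to bound the cost of the cuts inside the batch. Fix a scale $j$. To insert a cut of level $k$, we first find covers for the two strings of its view. If $k\le\kappa$, the symbol itself is a cover. Otherwise we descend to level $\kappa$, meeting $O(1)$ nodes per level, in $O(\beta k)$ time. We then insert the strings into the tries and, if the view is new, add a point. This costs $O(\beta j^2+U_j)$.

The batch has $O(1+b/\theta_k)$ cuts of each level $k>\kappa$. At each of the $O(j)$ lower levels it has at most $\beta b/2^{j-1}$ cuts present at scale $j$. Hence all scales together cost
\[
 \polylog n+O\Bigl(b\sum_{j\ge\log\ell}\frac{j\beta\,(\beta j^2+U_j)}{2^j}\Bigr).
\]
The low scales contribute $O((\log\log n)^2\log^{\omega-1}n)$ to the sum, and the high scales contribute $o(1)$. Undoing a step costs no more than performing it. All insertion bounds that we use are worst-case bounds, so they remain valid when earlier states are restored. A round therefore takes $O(b)$ time.

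\section{Data Structure for the Buffer Text}\label{sec:buffer}
\begin{lemma}\label{lem:buffer}
With $O(1)$ time per letter and $O(b)$ words, we can report the occurrences of a pattern of length $m<b$ in the last $3b$ letters in $O(m+\occ)$ time.
\end{lemma}
\begin{proof}
We start a new instance every $3b$ letters and retire it after $6b$ letters, deleting its dictionary entries gradually. One of the $O(1)$ live instances covers the last $3b$ letters, or the whole text if it is shorter.

An instance stores its letters and, for each $L\in\{1,\ell,\ell^2,\ldots,\ell^C\}$, a gram tree. Each gram tree is kept in two copies, as in Section~\ref{sec:overview}, so it has named all positions before $t-3L$. With each name we store the list of its positions. We also store bit masks. When the position $a+Lz$, with $0\le a<L$, receives the name $\nu$, we set bit $z\bmod\ell$ in the $\ell$-bit mask with dictionary key $(\nu,a,\lfloor z/\ell\rfloor)$. This takes $O(1)$ time per letter.

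For a query, choose $L$ with $L\le m<\ell L$. We divide the starting positions $x$ into three ranges.

For $x<t-3\ell L$, we use the gram tree with parameter $\ell L$ and its lists of positions.

For $t-3\ell L\le x<t-3L-m$, we use the masks for $L$, in the manner of Shift-And matching~\cite{BG}. Let $\Delta$ consist of $m-L$ and all multiples of $L$ in $[0,m-L]$. Then $P$ occurs at $x$ if and only if, for every $o\in\Delta$, the name at $x+o$ is that of $P(o..o+L]$. We obtain the names for $P$ from Lemma~\ref{lem:gram}. Each residue of $x$ modulo $L$ has $O(\ell)$ candidates in the range. For a fixed residue and a fixed $o$, the test results form a bit vector that we assemble from $O(1)$ masks. We intersect these vectors and read off the set bits. The cost is $O(L|\Delta|)=O(m)$, plus $O(1)$ per occurrence.

For the remaining positions, we run a linear-time string matching algorithm on the last $3L+m\le4m$ letters.

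Anything found outside the intended range is discarded. It is still an occurrence of $P$, so discarding costs $O(\occ)$ in total.
\end{proof}

\section{Auxiliary Data Structures}\label{sec:aux}
\paragraph{Dictionaries and Orders.}
The dictionary of Dietzfelbinger and Meyer auf der Heide~\cite{DM} stores $N$ keys in $O(N)$ words and answers lookups in $O(1)$ worst-case time. For any constant $c'$, an update takes $O(1)$ time except with probability $O(N^{-c'})$. We use $O(1)$ such dictionaries and pad each with $n^{\varepsilon}$ dummy keys. If an update fails, we rebuild at once, which affects only the update time.

A fusion tree~\cite{FW} on $\polylog n$ keys is built in $\polylog n$ time and answers predecessor queries in $O(1)$ time. A list can be maintained under insertions, with order comparisons, in $O(1)$ worst-case time per operation and linear space~\cite{DS}.

\paragraph{Range Reporting at Low Scales.}
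We use the structure of Mortensen~\cite{Mor}. For some constant $\omega<1$, it stores $N$ planar points in $O(N\log^{\omega}N)$ words. Its worst-case times are $O(\log^{\omega}N)$ per update and $O(\log N/\log\log N+k)$ per rectangle query with $k$ answers. The coordinates are ordered by two linked lists, and operations specify them by pointers into these lists. We may assume $\omega\ge\frac12$.

We represent each token by a dummy point whose other coordinate precedes all tokens of the other list. No query rectangle contains a dummy point, and there are $O(N_j)$ of them.

\paragraph{Range Reporting at High Scales.}
Here we use a range tree of large degree. Most of its levels are stored implicitly, in the spirit of~\cite{Cha,CLP}.

\begin{lemma}\label{lem:range}
At scale $j$, we can maintain $N\le n$ points in $O(N\sqrt{(\log n)/j})$ words, with $O(\log^3n)$ worst-case time per insertion and $O(2^{j/2}\log^3n+k)$ time per rectangle query with $k$ answers.
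\end{lemma}
\begin{proof}
Coordinates are compared by order maintenance. We first describe a static structure for $N\ge2$ points. Let $F=2^{\lfloor j/2\rfloor}$, $h=\lceil\log_FN\rceil=O((\log n)/j)$ and $e=\lceil\sqrt h\rceil$. For $0\le i\le h$, divide the points, in $x$-order, into \emph{slabs} of $F^i$ points. The last slab may be smaller.

If $e$ divides $i$, or $i=h$, we store each slab of level $i$ as an array in $y$-order. These levels take $O(Ne)$ words.

For any other $i$, let $i'\le i+e$ be the next explicitly stored level. For the $a$-th slab of level $i$, where $a\ge0$, and for each of its points in $y$-order, write down $aF^{i'}$ plus the $y$-rank of the point in its slab of level $i'$. This gives an increasing sequence of $N$ integers of size $O(NF^e)$. Its Elias--Fano encoding with constant-time select~\cite{Eli,Mun} has $O(Ne\log F)$ bits and gives $O(1)$-time access. Over all levels this is $O(Neh\log F)=O(Ne\log n)$ bits, or $O(Ne)$ words.

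We can thus access the point of any given $y$-rank in any slab in $O(1)$ time. The $x$-range of a query is a union of $O(Fh)$ slabs. In each of them, we find the $y$-range by binary search and scan it. A query costs $O(F\log^2n+k)$. The structure is built level by level, from the top, in $O(N\log^2n)$ time and with $O(N)$ additional words.

Range reporting is decomposable. The worst-case logarithmic method of Overmars and van Leeuwen~\cite{OvL} therefore supports insertions. It keeps the space within a constant factor, multiplies the search time by $O(\log n)$, and spends $O(\log n)$ times the construction cost per point on each insertion.
\end{proof}

\section{Putting the Structures Together}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
First suppose that the bound $n$ is known. Initialization takes $O(n^{\varepsilon})$ time. We keep two copies of the main structure, so that $t-|T_M|<2b$ for the answering copy, together with the buffer of Lemma~\ref{lem:buffer}.

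For $m<b$, the main structure reports all occurrences that start before $t-3b$, and the buffer reports the others. We discard results outside these ranges. For $m\ge b$, the main structure reports the occurrences inside $T_M$, and we find the rest by scanning the last $2b+m\le3m$ letters. Any $X$ consecutive letters of $T_M$ are extracted from the grammar in $O(X+\beta\log n)$ time by a top-down traversal, and the later letters are in the buffer. Queries make no random choices and verify every hashed signature. This proves (ii).

By Sections~\ref{sec:append} and~\ref{sec:buffer}, each letter causes $O(1)$ steps. A step takes constant time unless a dictionary update fails or two handles collide. Restoring a logged state returns a dictionary to the state it would have had without the temporary insertions. So each of its states results from a sequence of operations independent of its own random choices. With suitable constants, a union bound over all steps proves (i).

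The space bounds of Section~\ref{sec:queries} hold for both copies, since $\delta$ is monotone. The buffer, the logs and the padding add $O(n^{\varepsilon})$ words. This proves (iii).

We remove the assumption on $n$ by doubling, as in~\cite{KN17}. For each power of two $N$, the instance with bound $N$ answers queries while $N/2<t\le N$. During the first $N/8$ of these steps we initialize the instance with bound $2N$. We then feed it the text from the beginning, four letters per step, until it has caught up. These letters are extracted from the answering instance, $O(b)$ at a time, within periods in which its answering copy does not change. Only $O(1)$ instances exist at once, and their bounds are $\Theta(t)$. Hence all guarantees hold in terms of the current length.
\end{proof}

\end{document}
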